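\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prx}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\rr}{\mathsf{r}}

\begin{document}
\title{Sharp sample-path large deviations for stochastic evolutions driven by the square of a Gaussian field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinetic theories of fluids and plasmas lead to slow variables whose velocity is a quadratic form of a fast Gaussian field. Bouchet, Tribe and Zaboronski conjectured that their large deviations are governed by an action built from the Szeg\H{o}--Widom formula. We prove this for compact sets of paths, on any time interval and without a Markov assumption. We then go beyond exponential accuracy and find the contribution of a non-degenerate instanton to the transition probability up to a factor $1+o(1)$. The prefactor consists of a Van Vleck determinant, two Wiener--Hopf constants, a geometric term and a one-sided Green--Kubo integral. The last two involve correlations of the fast field between different values of the slow variable, which the action does not see. We evaluate them for an Ornstein--Uhlenbeck field and for a travelling wave. The second example also shows that the conjectured upper bound can fail for non-compact sets.
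\end{abstract}
\maketitle

\section{Introduction}

Large deviation theory reduces the probability of a rare transition to the action of an optimal path, the instanton. Its predictions have logarithmic accuracy only. At a finite value of the small parameter one also needs the factor in front of the exponential. For diffusions with weak noise this factor is well understood \cite{benarous,gsv}. Less is known when the randomness comes from a fast variable, especially one with memory.

In this paper we study slow variables driven by a quadratic form of a fast Gaussian field. This structure is typical of quasi-linear models of turbulence and of plasmas. Large deviation principles in averaging go back to Freidlin \cite{freidlin}, and are known for broad classes of Markov and hyperbolic fast motions \cite{veretennikov,kifer}. For quadratic coupling to an Ornstein--Uhlenbeck process, the Hamiltonian was derived formally in \cite{bgtv} from a matrix Riccati equation. Bouchet, Tribe and Zaboronski \cite{btz} dropped the Markov assumption and used Widom's theorem \cite{widom} to obtain an explicit action. Their derivation is heuristic and requires small momenta. They asked for a proof or a counterexample, and for the corrections at finite scale separation $\epsilon$.

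Sharp results exist in two neighbouring settings. In the absence of feedback, time averages of Gaussian quadratic forms satisfy large deviation principles \cite{bd,bgr}, also at the level of paths \cite{zani}, and their prefactors are known \cite{bgl}. In the presence of feedback, Bakhtin obtained Cram\'er-type asymptotics for fast Markov chains \cite{bakhtin1} and for fast hyperbolic maps \cite{bakhtin2}, the latter for deviations bounded by a positive power of $\epsilon$. A local limit theorem for fast expanding maps is proved in \cite{dsl}. We know of no earlier prefactor for deviations of order one with feedback and a general non-Markov Gaussian driver.

The contribution of this work is three-fold. Firstly, and this is our main result, we prove a formula of the form $(2\pi\epsilon)^{-n/2}\mathcal A\,e^{-S/\epsilon}dy$, with explicit $\mathcal A$, for the probability of reaching $dy$ along a non-degenerate instanton. Neither the time interval nor the momentum has to be small. For end points within a fixed distance of the averaged one, it gives the full transition probability.

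Secondly, we prove the conjecture of \cite{btz} for compact sets of paths, which is the setting of the derivation given there. No non-degeneracy is needed for this.

Thirdly, we show that the action depends on too little information to settle finer questions. Two fields with the same action can have different prefactors. For non-compact events they can even have different exponents, so some localisation in path space is necessary in the first two results.

Section \ref{model} defines the model. Section \ref{main} states the results and derives the main formula from two propositions. Section \ref{examples} treats examples and Section \ref{concl} concludes. Appendix \ref{appA} proves a version of Widom's theorem for slowly varying kernels. Appendices \ref{appB}--\ref{appD} analyse the fluctuations around the instanton, and Appendix \ref{appE} proves the large deviation principle.

\section{A slow variable driven by the square of a fast Gaussian field}\label{model}

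Fix $t>0$ and consider, for $0\le\tau\le t$,
\begin{equation}\label{eq}
\dot X(\tau)=f(\tau/\epsilon,X(\tau)),\quad X(0)=x_0\in\R^n,\qquad f(s,x)=Y^T(s,x)MY(s,x)-\nu x .
\end{equation}
Here $M=(M_1,\dots,M_n)$ are real symmetric $N\times N$ matrices and $\nu\ge0$. The field $Y(s,x)\in\R^N$ is centred, Gaussian and stationary in $s$. We write
\[
C(s,x,y)=\E[Y(s,x)Y^T(0,y)],\qquad \tilde C(k,x,y)=\int_\R e^{-iks}C(s,x,y)\,ds .
\]
We assume throughout that $Y$ is smooth in $x$, that $Y$ and its $x$-derivatives are continuous in $(s,x)$, and that $C$ and each of its derivatives in $(x,y)$ decay exponentially in $|s|$, locally uniformly in $(x,y)$. No smoothness in $s$ is required. The multi-variate Ornstein--Uhlenbeck model of \cite{btz}, written in real coordinates, satisfies these assumptions.

We put $T=t/\epsilon$ and denote the uniform norm of a path by $\|\cdot\|$. A solution which explodes before time $t$ is at infinite distance from every path. The letters $c$ and $L$ stand for small and large positive constants. They, and the constants implied by $\lesssim$ and $O(\cdot)$, do not depend on $\epsilon$.

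For $\lambda\in\R^n$ let $m=\lambda\cdot M$ and $a(k)=2m\tilde C(k,x,x)$. The eigenvalues of $a$ are those of the Hermitian matrix $2\tilde C^{1/2}m\tilde C^{1/2}$. Let $\D$ be the set of $(\lambda,x)$ for which they are less than $1$ for all $k$. It is open, and convex in $\lambda$. The Hamiltonian of \cite{btz} is
\begin{equation}\label{ham}
H(\lambda,x)=-\nu\lambda\cdot x-\int_\R\frac{dk}{4\pi}\log\det(1-a(k)),\qquad(\lambda,x)\in\D .
\end{equation}
It is smooth, and convex in $\lambda$.

To each $(\lambda,x)\in\D$ we attach a tilted stationary Gaussian field. Its covariance $G(s,y,y')$ is defined by
\begin{equation}\label{G}
\tilde G(k,y,y')=\tilde C(k,y,y')+\tilde C(k,y,x)(1-a(k))^{-1}2m\,\tilde C(k,x,y').
\end{equation}
Let $\langle\cdot\rangle$ and $\langle\cdot\,;\cdot\rangle$ denote means and covariances for this field, and put $\phi(s)=\lambda\cdot f(s,x)$. With $\nabla$ the gradient in $(\lambda,x)$, we show in Appendix \ref{appA} that
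\begin{equation}\label{hess}
\nabla H=\langle\nabla\phi(0)\rangle,\qquad
\nabla^2H=\langle\nabla^2\phi(0)\rangle+\int_\R\langle\nabla\phi(s);\nabla\phi(0)^T\rangle\,ds .
\end{equation}
We shall also need the one-sided integral
\begin{equation}\label{gamma}
\gamma(\lambda,x)=\sum_{i=1}^n\int_0^\infty\langle\partial_{x_i}\phi(s);f_i(0,x)\rangle\,ds
=4\sum_{i=1}^n\int_0^\infty\tr\big[mG(s)M_iG_i^T(s)\big]ds .
\end{equation}
Here $G(s)=G(s,x,x)$, $G_i(s)=\partial_{y_i}G(s,y,x)|_{y=x}$, and the second equality is Wick's formula.

\section{Sharp asymptotics for paths of the slow process}\label{main}

Our starting point is a change of measure adapted to a whole path. Given a smooth curve $(\lambda(\tau),x(\tau))$ in $\D$, let
\begin{equation}\label{tilt}
d\Q=Z_\epsilon^{-1}\exp\Big(\frac1\epsilon\int_0^t\lambda(\tau)\cdot f(\tau/\epsilon,x(\tau))\,d\tau\Big)d\Prx ,
\end{equation}
where $Z_\epsilon$ is the normalising constant. It is a Fredholm determinant built from the kernel
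\[
\mathcal K(s;\tau,\tau')=2m(\tau)\,C(s,x(\tau),x(\tau')).
\]
Let $K_\tau$ be convolution with $\mathcal K(\cdot;\tau,\tau)$ on $L^2(\R)$. Let $K^+$ be the compression of $K_0$ to $L^2(\R_+)$, and $K^-$ the compression of $K_t$ to $L^2(\R_-)$. We call the curve \emph{admissible} if neither $K^+$ nor $K^-$ has spectrum in $[1,\infty)$.

For $0\le\kappa\le1$, let $n_s(K)$ be the matrix trace of the kernel of $(1-\kappa K)^{-1}K$ at $(s,s)$. The two ends of the curve contribute the Wiener--Hopf constants
\begin{equation}\label{Epm}
\log E_+=\frac12\int_0^1\!d\kappa\int_0^\infty\![n_s(K^+)-n_s(K_0)]\,ds,\qquad
\log E_-=\frac12\int_0^1\!d\kappa\int_{-\infty}^0\![n_s(K^-)-n_s(K_t)]\,ds .
\end{equation}
There is also a bulk contribution. Let $a_1$ and $a_2$ be the Fourier transforms in $s$ of $\partial_\tau\mathcal K$ and $\partial_{\tau'}\mathcal K$ at $\tau'=\tau$. With $\rr=(1-\kappa a)^{-1}$, define
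\begin{equation}\label{theta}
\theta(\tau)=\frac{i}{4\pi}\int_0^1d\kappa\int_\R dk\,\tr\big[(\partial_k\rr)\,\rr\,a_2-\rr\,(\partial_k\rr)\,a_1\big].
\end{equation}

\medskip\noindent{\bf Proposition 1.} {\em For an admissible curve,
\begin{equation}\label{Z}
Z_\epsilon=(1+o(1))\,E_+E_-\exp\int_0^t\Big(\frac1\epsilon H(\lambda,x)+\theta\Big)d\tau .
\end{equation}
Under $\Q$ the field is centred and Gaussian. For $s,s'\in[0,T]$ and bounded $y,y'$, its covariance satisfies
\begin{equation}\label{cov}
|G_\epsilon(s,y;s',y')|\lesssim e^{-c|s-s'|},\qquad
G_\epsilon(s,y;s',y')=G(s-s',y,y')+O\big(\epsilon+e^{-cd(s)}\big).
\end{equation}
In the second estimate $s-s'$ is bounded, $G$ is taken at $(\lambda(\epsilon s),x(\epsilon s))$ and $d(s)=\min(s,T-s)$. Both estimates hold for each derivative in $(y,y')$.}

\medskip
The proof is in Appendix \ref{appA}. Now let the curve be an instanton:
\[
\dot x=H_\lambda,\qquad\dot\lambda=-H_x,\qquad x(0)=x_0 .
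\]
Put $J(\tau)=\partial x(\tau)/\partial\lambda(0)$. We call the instanton \emph{regular} if it is admissible, $H_{\lambda\lambda}$ is positive definite along it, and $J(\tau)$ is invertible for $0<\tau\le t$. The last requirement is the absence of conjugate points. By Jacobi's theory \cite{coppel}, the Riccati equation
\begin{equation}\label{ric}
\dot\Pi+\Pi H_{\lambda\lambda}\Pi+\Pi H_{\lambda x}+H_{\lambda x}^T\Pi+H_{xx}=0,\qquad (H_{\lambda x})_{ij}=\partial_{\lambda_i}\partial_{x_j}H,
\end{equation}
then has a symmetric solution on all of $[0,t]$. One may take $\Pi=\delta\lambda\,\delta x^{-1}$, where $(\delta\lambda,\delta x)$ is the matrix solution of the linearised equations which starts from $(1,0)$ at a small negative time.

Nearby instantons are also regular. They are parametrised by their end point $y$, and we denote them by $(\lambda^y,x^y)$. Their action
\[
S(y)=\int_0^t(\lambda^y\cdot\dot x^y-H(\lambda^y,x^y))\,d\tau
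\]
satisfies $\nabla S(y)=\lambda^y(t)$.

The next step is an exact identity. Set $\zeta=(X(t)-x(t))/\sqrt\epsilon$ and
\begin{equation}\label{R}
R=\int_0^t\Big(\lambda\cdot[f(\tau/\epsilon,X)-f(\tau/\epsilon,x)]+\dot\lambda\cdot(X-x)\Big)d\tau,\qquad
\hat R=R+\frac\epsilon2\zeta^T\Pi(t)\zeta .
\end{equation}
Differentiating $\lambda\cdot(X-x)$ shows that $\int\lambda\cdot f(\tau/\epsilon,x)=\int\lambda\cdot\dot x+\sqrt\epsilon\,\lambda(t)\cdot\zeta-R$. Introduce the weight $w=e^{\hat R/\epsilon}\ind(\|X-x\|<\delta)$. Then (\ref{tilt}) gives
\begin{equation}\label{exact}
\Prx[X(t)\in B,\ \|X-x\|<\delta]=Z_\epsilon\,e^{-\frac1\epsilon\int_0^t\lambda\cdot\dot x}\;
\EQ\Big[w\,e^{-\lambda(t)\cdot\zeta/\sqrt\epsilon-\zeta^T\Pi(t)\zeta/2};\,X(t)\in B\Big].
\end{equation}
What remains is a local limit theorem for $\zeta$ with the weight $w$.

\medskip\noindent{\bf Proposition 2.} {\em For a regular instanton and each sufficiently small $\delta>0$, the measure $\EQ[w;\zeta\in dz]$ is the sum of $\varpi_\epsilon(z)dz$ and a positive measure of mass $O(e^{-c/\epsilon})$. The functions $\varpi_\epsilon$ are Lipschitz uniformly in $\epsilon$, and
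\begin{equation}\label{pi0}
\lim_{\epsilon\to0}\varpi_\epsilon(0)=\frac{1}{\sqrt{(2\pi)^n\det J(t)}}\exp\int_0^t\Big(\gamma-\frac12\tr H_{\lambda x}\Big)d\tau .
\end{equation}}

This is proved in Appendices \ref{appB}--\ref{appD}. The constants in both proofs can be chosen uniformly over instantons close to the given one. The proofs also apply unchanged to a convergent family of instantons depending on $\epsilon$. Hence both propositions hold locally uniformly in $y$, and we arrive at our main result.

\medskip\noindent{\bf Theorem 1.} {\em Let $(\lambda,x)$ be a regular instanton. There is $\delta_0>0$ such that, for every $\delta\in(0,\delta_0]$, there are $r,c>0$ with the following property. As $\epsilon\to0$, uniformly over Borel subsets $B$ of the ball $|y-x(t)|\le r$,
\begin{equation}\label{sharp}
\Prx[X(t)\in B,\ \|X-x\|<\delta]=(1+o(1))\int_B\frac{\mathcal A(y)\,e^{-S(y)/\epsilon}}{(2\pi\epsilon)^{n/2}}\,dy+O\big(e^{-(c+\inf_BS)/\epsilon}\big).
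\end{equation}
The prefactor, evaluated on $(\lambda^y,x^y)$, is
\begin{equation}\label{A}
\mathcal A=\frac{E_+E_-}{\sqrt{\det J(t)}}\exp\int_0^t\Big(\theta+\gamma-\frac12\tr H_{\lambda x}\Big)d\tau .
\end{equation}}

\noindent{\em Proof.} Choose $\delta_0$ so that Proposition 2 holds for radii up to $2\delta_0$. Choose $r$ so that $\|x^y-x\|<\delta/2$ when $|y-x(t)|\le2r$. Cut $B$ by a grid of cubes of side $\epsilon$, and consider the cube with centre $y$. The tube of radius $\delta$ around $x$ lies between the tubes of radii $\delta/2$ and $2\delta$ around $x^y$. Apply (\ref{exact}) to these two tubes.

On the cube, $\zeta=O(\sqrt\epsilon)$ and $S(y)+\lambda^y(t)\cdot(y'-y)=S(y')+O(\epsilon^2)$. Propositions 1 and 2 therefore give (\ref{sharp}) for the part of $B$ in this cube. Summing over $O(\epsilon^{-n})$ cubes only decreases $c$. $\square$

\medskip
Proposition 1 also yields the large deviation principle. For a continuous path with $x(0)=x_0$, define
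\begin{equation}\label{I}
I(x)=\sup_\lambda\Big\{-\int_0^t\big(\dot\lambda\cdot x+H(\lambda,x)\big)d\tau\Big\}.
\end{equation}
The supremum is over smooth $\lambda$ with compact support in $(0,t)$ such that $(\lambda,x)$ stays in $\D$. Put $I(x)=\infty$ if $x(0)\ne x_0$. This is the action of \cite{btz}, maximised over the momentum. It is lower semicontinuous and, by convexity, equals $S$ on an instanton.

\medskip\noindent{\bf Theorem 2.} {\em For every $t>0$ and every continuous path $x$,
\[
\lim_{\delta\to0}\liminf_{\epsilon\to0}\epsilon\log\Prx[\|X-x\|<\delta]
=\lim_{\delta\to0}\limsup_{\epsilon\to0}\epsilon\log\Prx[\|X-x\|<\delta]=-I(x).
\]
Consequently $\limsup\epsilon\log\Prx[X\in D]\le-\inf_DI$ for compact $D\subset C([0,t],\R^n)$, and $\liminf\epsilon\log\Prx[X\in D]\ge-\inf_DI$ for open $D$.}

\medskip
The proof is in Appendix \ref{appE}. The tube in Theorem 1 can now be enlarged or removed.

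\medskip\noindent{\bf Corollary.} {\em (i) Suppose that the averaged path $\bar x$, which solves $\dot{\bar x}=H_\lambda(0,\bar x)$, exists on $[0,t]$, and that $H_{\lambda\lambda}(0,\bar x)>0$. There is $r>0$ such that, for $B$ in the ball $|y-\bar x(t)|\le r$, the right-hand side of (\ref{sharp}) equals $\Prx[X(t)\in B]$, with no condition on the path.

(ii) Let $D$ be a compact set of paths. Suppose that a regular instanton $x\in D$ is the only minimiser of $I$ among the paths of $D$ ending at $x(t)$. Then, for small $\delta$, (\ref{sharp}) holds with $\operatorname{dist}(X,D)<\delta$ in place of $\|X-x\|<\delta$.}

\medskip\noindent{\em Proof.} (i) The instanton $(0,\bar x)$ is regular. Indeed $K^\pm=0$, and $\Pi=0$ solves (\ref{ric}), so that $J$ is invertible by (\ref{J}) below. Here $\Q=\Prx$. By (\ref{conc}), Lemma 1 and (\ref{rhotail}) below, $X$ leaves the tube with probability $O(e^{-c'/\epsilon})$. Decrease $r$ until $S\le c'/2$ on the ball.

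(ii) Let $D'$ be the set of paths in $D$ which end at $x(t)$ and are at distance at least $\delta_0/2$ from $x$. It is compact, so $\min_{D'}I>S(x(t))$. By Theorem 2, some open neighbourhood of $D'$ has probability $O(e^{-(S(x(t))+c')/\epsilon})$. Let $\delta$ and $r$ be small. By compactness, a path within $\delta$ of $D$ which ends within $r$ of $x(t)$ lies either in this neighbourhood or in the $\delta_0$-tube around $x$. Apply Theorem 1 with the radii $\delta$ and $\delta_0$. $\square$

\medskip\noindent{\bf Remarks.}
\begin{enumerate}
\item Theorem 1 is a local statement, so it can be integrated. For instance, in case (i) with $n=1$ and fixed $y>\bar x(t)$ close enough to $\bar x(t)$,
\[
\Prx[X(t)\ge y]=(1+o(1))\sqrt{\frac{\epsilon}{2\pi}}\,\frac{\mathcal A(y)}{\lambda^y(t)}\,e^{-S(y)/\epsilon}.
\]
\item The condition on $K^\pm$ holds automatically if $m$ is semi-definite at both ends. For $m\le0$ the spectrum is non-positive. For $m\ge0$ the non-zero spectrum is that of a compression of the self-adjoint operator with symbol $2m^{1/2}\tilde Cm^{1/2}<1$. For indefinite $m$ the condition excludes outlying eigenvalues of the kind found in \cite{bgr}.
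\item By (\ref{hess}), $H_{\lambda\lambda}>0$ whenever the $M_i$ are linearly independent and $\tilde C(k,x,x)$ is invertible for some $k$.
\item Write $a_{1,2}=\frac12\dot a\pm a_-$. Since $\int_0^1\rr^2d\kappa=(1-a)^{-1}$,
\begin{equation}\label{theta2}
\theta=-\frac{i}{4\pi}\int dk\,\tr\big[a_-\,\partial_k(1-a)^{-1}\big]+\frac{i}{8\pi}\int_0^1d\kappa\int dk\,\tr\big([\partial_k\rr,\rr]\,\dot a\big).
\end{equation}
The time integral of the last term is a multiple of the Wess--Zumino integral of $\tr(\rr^{-1}d\rr)^3$ over $(\kappa,\tau,k)$. It vanishes for $N=1$. The integral $\int\theta\,d\tau$ is invariant under reparametrisation of the curve, like the geometric phases of stochastic kinetics \cite{sn}.
\end{enumerate}

\section{Examples}\label{examples}

We take $n=N=1$ and $M=1$. The end-point condition is then automatic, and $E_+$ and $E_-$ are the same function of the symbol. Let $\ell$ be the inverse Fourier transform of $\log(1-a)$. The Kac--Akhiezer formula \cite{kac,akhiezer} states that, for a constant symbol, the determinant on $[0,T]$ is asymptotic to $\exp(T\ell(0)+\int_0^\infty s\ell^2ds)$. Comparison with (\ref{Z}) gives
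\begin{equation}\label{KA}
E_\pm=\exp\Big(-\frac14\int_0^\infty s\,\ell(s)^2ds\Big).
\end{equation}

The first example is the Ornstein--Uhlenbeck field, for which $\tilde C(k,x,y)=\sigma^2/[(\Gamma(x)+ik)(\Gamma(y)-ik)]$ with smooth $\Gamma>0$. Put $\omega=(\Gamma^2-2\sigma^2\lambda)^{1/2}$. Then $H=(\Gamma-\omega)/2-\nu\lambda x$, and
\[
\ell(s)=\frac{e^{-\Gamma|s|}-e^{-\omega|s|}}{|s|},\qquad G(s)=\frac{\sigma^2}{2\omega}e^{-\omega|s|},\qquad G_1(s)=-\Gamma'\int_0^\infty e^{-\Gamma u}G(s-u)\,du .
\]
The part of $a_-$ which is odd in $k$ equals $ik\,a\,\Gamma'\dot x/(\Gamma^2+k^2)$. The integrals (\ref{KA}), (\ref{theta2}) and (\ref{gamma}) are elementary and give
\[
E_\pm=\Big(\frac{4\Gamma\omega}{(\Gamma+\omega)^2}\Big)^{1/4}_{\tau=0,\,t},\qquad
\theta=-\frac{(\Gamma-\omega)^2\,\Gamma'\dot x}{4\Gamma\omega(\Gamma+\omega)},\qquad
\gamma=-\frac{\sigma^2\Gamma'(\Gamma-\omega)(\Gamma+3\omega)}{4\omega^3(\Gamma+\omega)} .
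\]
Thus (\ref{A}) requires only the instanton and its linearisation.

The second example is a travelling wave, $Y(s,x)=Y_0(s-bx)$. Here $Y_0$ is stationary with covariance $e^{-s^2}$. The Hamiltonian $H=H_0(\lambda)-\nu\lambda x$ does not depend on $b$. The instantons have $\lambda(\tau)=\lambda(0)e^{\nu\tau}$, and all those in $\D$ are regular. The odd part of $a_-$ is $-ikb\dot x\,a$, and integration by parts in (\ref{theta2}) gives $\theta=b\dot x(\lambda H_0'-H_0)$. Since $\partial_xY=-b\,\partial_sY$, the integrand in (\ref{gamma}) is a total derivative, and $\gamma=2b\lambda H_0'^2$. Hence
\[
\mathcal A=E_+E_-\Big(\int_0^te^{-2\nu(t-\tau)}H_0''\,d\tau\Big)^{-1/2}\exp\Big(b\int_0^t\big[\dot x(\lambda H_0'-H_0)+2\lambda H_0'^2\big]d\tau\Big).
\]
The prefactor depends exponentially on a parameter which is absent from the action.

The same example shows that localisation is necessary. Let $b,\nu>0$ and $x_0=0$. In fast time the phase $u=s-bX$ obeys
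\[
\frac{du}{ds}=1-b\epsilon Y_0(u)^2+b\epsilon\nu X,\qquad u(0)=0 .
\]
Suppose that $b\epsilon Y_0(0)^2\ge2$. Then $u$ cannot become positive while $b\epsilon\nu X<1$, so $X\ge\tau/(b\epsilon)$ during that time. Since $\dot X\ge-\nu X$, it follows that $X(t)\ge e^{-\nu t}\min(t,1/\nu)/(b\epsilon)$. Therefore, for every $y$ and every $t>0$,
\[
\liminf_{\epsilon\to0}\epsilon\log\Prx[X(t)\ge y]\ge-1/b .
\]
On the other hand, testing the action with $\lambda=\lambda_1e^{-\nu(t-\tau)}$, for small $\lambda_1>0$, shows that $\inf\{I(x):x(t)\ge y\}>0$ when $y>\bar x(t)$. This infimum does not depend on $b$. So the upper bound of Theorem 2 fails for this closed set when $b$ is large. In particular, the radius in Corollary (i) cannot be chosen from the action alone.

\section{Conclusions. Outlook}\label{concl}

For a slow variable driven by the square of a Gaussian field, the Szeg\H{o}--Widom action gives the correct cost of every continuous path. Along a regular instanton the transition probability is now known up to a factor $1+o(1)$. The prefactor depends on the first derivatives of $C(s,x,y)$ away from the diagonal $x=y$, so a model of the small scales fitted to $C(s,x,x)$ alone does not determine it.

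Our results concern finite time intervals. Transition rates between metastable states would require the limit $t\to\infty$ in (\ref{A}), together with control of non-local excursions such as the one in Section \ref{examples}. We have not treated this, nor the behaviour at conjugate points or at the threshold where $K^\pm$ acquires the eigenvalue $1$.

\appendix

\section{Widom's theorem for slowly varying kernels}\label{appA}

We prove Proposition 1 and the identities (\ref{hess}). Expansions of this type are classical for variable-coefficient Toeplitz matrices and for pseudodifferential operators \cite{kms,es,widom85}. We give a direct argument which covers our kernels and also yields (\ref{cov}).

Let $K_\epsilon$ have kernel $\mathcal K(s-s';\epsilon s,\epsilon s')$ on $[0,T]^2$. We extend $K_\epsilon$ and $K^\pm$ by zero to $L^2(\R,\R^N)$. Operator norms are estimated by Schur's test, and all bounds are uniform in $\kappa\in[0,1]$.

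{\em Invertibility.} By admissibility and compactness, the inverses of $1-\kappa K_\tau$ and $1-\kappa K^\pm$ are uniformly bounded. Take $\chi\in C_c^\infty(-1,1)$ with $\sum_j\chi(s-j)^2=1$, and put $\chi_j(s)=\chi(\sqrt\epsilon s-j)$. Let $g$ be supported in $[0,T]$.

We compare $K_\epsilon\chi_jg$ with $K\chi_jg$ for a frozen operator $K$. If the centre of $\chi_j$ is within $2\epsilon^{-1/2}$ of $0$ or of $T$, then $K$ is $K^+$ or the translate of $K^-$, respectively. Otherwise $K=K_{j\sqrt\epsilon}$. In each case the difference is $O(\sqrt\epsilon)\|\chi_jg\|_2$, so
\[
\|\chi_jg\|_2\lesssim\|(1-\kappa K_\epsilon)\chi_jg\|_2 .
\]
Moreover $\sum_j|\chi_j(s)-\chi_j(s')|^2\lesssim\epsilon|s-s'|^2$, which gives $\sum_j\|[K_\epsilon,\chi_j]g\|_2^2\lesssim\epsilon\|g\|_2^2$. Squaring and summing, we find $\|g\|_2\lesssim\|(1-\kappa K_\epsilon)g\|_2$. As $K_\epsilon$ is compact, $\|(1-\kappa K_\epsilon)^{-1}\|\lesssim1$.

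{\em Gaussian integration.} Expand $Y$ in a sequence $W$ of independent standard normal variables. Write $Y(s,x(\epsilon s))=(\mathcal G_*W)(s)$ on $[0,T]$, where $\mathcal G_*$ is Hilbert--Schmidt. Then $K_\epsilon=2m\mathcal G_*\mathcal G_*^*$ has the same non-zero eigenvalues as the self-adjoint operator $2\mathcal G_*^*m\mathcal G_*$. By the previous step they are less than $1$. Hence
\begin{equation}\label{Zdet}
Z_\epsilon=e^{-\frac\nu\epsilon\int\lambda\cdot x}\Det(1-K_\epsilon)^{-1/2}.
\end{equation}
Under $\Q$, the covariance of $W$ is $(1-2\mathcal G_*^*m\mathcal G_*)^{-1}=1+\mathcal G_*^*(1-K_\epsilon)^{-1}2m\mathcal G_*$. That is,
\begin{equation}\label{Geps}
G_\epsilon(s,y;s',y')=C(s-s',y,y')+\int_0^TC(s-u,y,x(\epsilon u))\,\big[(1-K_\epsilon)^{-1}g\big](u)\,du,
\end{equation}
where $g(u)=2m(\epsilon u)C(u-s',x(\epsilon u),y')$ on $[0,T]$. The same expression on the whole line, with frozen coefficients, is (\ref{G}).

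{\em Locality.} We use the weights of Combes and Thomas \cite{ct}. Fix $s$, put $\tau=\epsilon s$, and let $L^2_\eta$ have the norm $\|e^{\eta|\cdot-s|}g\|_2$. Conjugation by this weight changes each of our operators by $O(\eta)$. So for small $\eta\ge0$ all the resolvents above are uniformly bounded on $L^2_\eta$. With the weight centred at $s'$, (\ref{Geps}) gives the first estimate in (\ref{cov}).

Let $K'$ have the kernel
\[
K'(u,u')=(u-s)\,\partial_\tau\mathcal K(u-u';\tau,\tau')+(u'-s)\,\partial_{\tau'}\mathcal K(u-u';\tau,\tau')\quad\text{at }\tau'=\tau .
\]
For $0\le\eta'<\eta$ it is bounded from $L^2_\eta$ to $L^2_{\eta'}$. Taylor's formula gives, in the norm of maps between these spaces,
\begin{equation}\label{taylor}
K_\epsilon=K_\tau+\epsilon K'+O\big(\epsilon^2+e^{-cd(s)}\big).
\end{equation}
The exponential term accounts for the region outside $[0,T]^2$, where $|u-s|+|u'-s|\ge d(s)$. The row $K_\epsilon(s,\cdot)$ and the column $K_\epsilon(\cdot,s)$ obey the same expansion in $L^2_\eta$. Likewise, the two covariance factors in (\ref{Geps}) differ from their frozen versions by $O(\epsilon+e^{-cd(s)})$ in $L^2_\eta$. The resolvent identity now gives the second estimate in (\ref{cov}). Derivatives in $y,y'$ act only on the factors $C$ in (\ref{Geps}), and are treated in the same way.

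{\em The determinant.} We have $-\log\Det(1-K_\epsilon)=\int_0^1d\kappa\int_0^Tn_s(K_\epsilon)\,ds$, where
\[
n_s(K)=\tr K(s,s)+\kappa\tr\int K(s,u)\big[(1-\kappa K)^{-1}K(\cdot,s)\big](u)\,du .
\]
Insert (\ref{taylor}) and use the resolvent identity twice. With $\mathcal R=(1-\kappa K_\tau)^{-1}$,
\begin{equation}\label{ns}
n_s(K_\epsilon)=n_s(K_\tau)+\epsilon\tr(\mathcal RK'\mathcal R)(s,s)+e_\epsilon(s),\qquad|e_\epsilon(s)|\lesssim\epsilon^2+e^{-cd(s)} .
\end{equation}
The first term is $\int\frac{dk}{2\pi}\tr(\rr a)$. Its $\kappa$-integral is $-\int\frac{dk}{2\pi}\log\det(1-a)$.

For the second term, note that multiplying a convolution kernel by its argument applies $i\partial_k$ to its symbol. Plancherel's formula gives
\[
(\mathcal RK'\mathcal R)(s,s)=\int\frac{dk}{2\pi}\big[(-i\partial_k\rr)\,a_1\rr+\rr\,a_2\,(i\partial_k\rr)\big].
\]
The integral converges because $\partial_ka$, $a_1$ and $a_2$ are in $L^2$. The $\kappa$-integral of its trace is $2\theta$.

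Finally, for fixed $s$ we have $K_\epsilon\to K^+$ in the same weighted sense. So $e_\epsilon(s)\to n_s(K^+)-n_s(K_0)$, and similarly at the other end. By dominated convergence, $\iint e_\epsilon\,ds\,d\kappa\to2\log(E_+E_-)$. Together with (\ref{Zdet}), this proves (\ref{Z}).

{\em Derivation of (\ref{hess}).} For fixed $k$, $\tilde C(k,y,y')$ is the covariance of a smooth, circular, complex Gaussian field $\mathsf Z(y)$, and
\[
\det(1-a)^{-1}=\E\exp\big(2\mathsf Z(x)^*m\mathsf Z(x)\big).
\]
Tilting by this exponential turns the covariance into $\tilde G(k,y,y')$. The gradient of $-\log\det(1-a)$ is therefore the tilted mean of $\nabla(2\mathsf Z^*m\mathsf Z)$. Its Hessian is the tilted mean of $\nabla^2(2\mathsf Z^*m\mathsf Z)$ plus the tilted covariance of the gradient. Integrate these against $dk/4\pi$.

The means give the first terms in (\ref{hess}). For the covariances, let $P,P'$ be real symmetric matrices acting on the vector formed by the field and its first derivatives, and let $G$ now denote the covariance of that vector. Then
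\[
\int\frac{dk}{4\pi}\,4\tr(P\tilde GP'\tilde G)=2\int\tr\big(PG(s)P'G(-s)\big)ds .
\]
By Wick's formula, this is the time integral of the covariance of the corresponding real quadratic forms.

\section{Gaussian fluctuations around the instanton}\label{appB}

Fix a large ball $O$ containing the path $x$, and an integer $l>3+n/2$. We regard $Y$ as an element of the Hilbert space with norm
\[
|Y|_\epsilon^2=\epsilon\int_0^T\|Y(s,\cdot)\|^2_{\mathsf H^l(O)}ds ,
\]
where the Sobolev norm controls three derivatives. By (\ref{cov}), the covariance operator under $\Q$ has norm $O(\epsilon)$ and trace $O(1)$. So under $\Q$ we can write
\begin{equation}\label{calG}
Y=\mathcal GW,\qquad\|\mathcal G\|\lesssim\sqrt\epsilon,\qquad\|\mathcal G\|_{HS}\lesssim1,
\end{equation}
with a new sequence $W$ of independent standard normal variables. Gaussian concentration gives, for all large $L$,
\begin{equation}\label{conc}
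\Q[\,|Y|_\epsilon>L\,]\le e^{-cL^2/\epsilon}.
\end{equation}

{\em Reduction to iterated integrals.} Let $\dot\Phi=\langle\nabla_xf\rangle\Phi$, $\Phi(0)=1$, and write $X=x+\Phi\xi$. Then $\dot\xi=F(\tau,\xi)$ and $R=\int g(\tau,\xi)d\tau$, where
\[
F(\tau,z)=\Phi^{-1}\big[f(\tau/\epsilon,x+\Phi z)-\dot x-\dot\Phi z\big],\qquad
g(\tau,z)=\lambda\cdot\big[f(\tau/\epsilon,x+\Phi z)-f(\tau/\epsilon,x)\big]+\dot\lambda\cdot\Phi z .
\]
Put $U=\Phi^T\langle\nabla_x^2\phi\rangle\Phi$. Define $\beta=(p,q,A_1,A_2)$ by $\beta(0)=0$ and
\[
\dot p=F(\tau,0),\qquad\dot q=\nabla g(\tau,0),\qquad\dot A_1=\nabla F(\tau,0),\qquad\dot A_2=\nabla^2g(\tau,0)-U .
\]
By (\ref{hess}) and Hamilton's equations, $\langle\dot\beta\rangle=0$. Let $\beta^{(j)}(\tau)$ be the tensor of $j$-fold iterated integrals of $\beta$ over $[0,\tau]$, and set
\[
\rho=\max_{j\le3}\|\beta^{(j)}\|^{1/j}.
\]
By Chen's identity, the $j$-fold integrals over any subinterval are $O(\rho^j)$ for $j\le3$.

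\medskip\noindent{\bf Lemma 1.} {\em Fix $L$. If $|Y|_\epsilon\le L$ and $\rho$ is small enough, then $\|\xi\|\lesssim\rho$, $\|\xi-p\|\lesssim\rho^2$ and $|\hat R-\hat R_2|\lesssim\rho^3$, where
\[
\hat R_2=\int_0^tp\cdot dq+\frac12\int_0^tp^TUp\,d\tau+\frac12(\Phi p)^T\Pi\,\Phi p\,\big|_{\tau=t}.
\]}

\noindent{\em Proof.} Let $v(\tau)$ be one plus the $C^3$ norms of $F(\tau,\cdot)$ and $g(\tau,\cdot)$ on the unit ball. Then $\int v\lesssim1+|Y|_\epsilon^2\lesssim1$. Gronwall's lemma gives $\|\xi\|\lesssim\|p\|\lesssim\rho$, so $\xi$ stays in the unit ball.

The difference $e=\xi-p$ satisfies $\dot e=\dot A_1p+\dot A_1e+O(\rho^2v)$. Since $\int dA_1\,p=O(\rho^2)$, Gronwall's lemma gives $\|e\|\lesssim\rho^2$. Hence $\dot e=\dot A_1p+O(\rho^2v)$.

Taylor expansion of $g$ now yields
\[
\hat R-\hat R_2=\int e\cdot dq+\frac12\int p^TdA_2\,p+O(\rho^3).
\]
Integration by parts turns the first integral into $-\int q\cdot dA_1\,p+O(\rho^3)$. The two remaining integrals are sums of components of $\beta^{(3)}$. $\square$

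\medskip
{\em Moments.} Each component of $\dot\beta(\tau)$ is a quadratic form in the field and its derivatives at $(\tau/\epsilon,x(\tau))$, plus a deterministic term. By (\ref{cov}), its mean is $O(\epsilon+e^{-cd(\tau/\epsilon)})$. A joint cumulant of order $j\ge2$ is a sum of cyclic products of covariances, so it is $O(\exp(-c\max_{i,i'}|\tau_i-\tau_{i'}|/\epsilon))$.

Integrate the absolute value of a cumulant over $[\tau',\tau]^j$, and put $h=\tau-\tau'$. The result is $O(\min(\epsilon,h))$ for $j=1$ and $O(\min(\epsilon^{j-1}h,h^j))$ for $j\ge2$. Both are $O((\epsilon h)^{j/2})$. Expanding moments in cumulants, we obtain
\begin{equation}\label{mom}
\int_{[\tau',\tau]^j}\Big|\EQ\prod_{i=1}^j\dot\beta_{l_i}(\tau_i)\Big|\,d\tau_1\cdots d\tau_j\lesssim(\epsilon h)^{j/2}
\end{equation}
for every $j$ and all components $l_i$. With Chen's identity, this bounds each $L^P$ norm of $\beta^{(j)}(\tau)-\beta^{(j)}(\tau')$ by $O(\epsilon^{j/2}h^{1/2})$. By Kolmogorov's criterion, $\rho/\sqrt\epsilon$ is tight, and $\beta/\sqrt\epsilon$ is tight in the uniform topology.

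{\em The limit law.} The means of $(p,q)/\sqrt\epsilon$ and their cumulants of order at least three tend to zero. The covariances converge by (\ref{cov}). Thus $(p,q)/\sqrt\epsilon$ converges in law to $(\mathsf p,\mathsf q)$, where $d\mathsf p=\sigma_1d\mathsf b$, $d\mathsf q=\sigma_2d\mathsf b$ and $\mathsf b$ is a Brownian motion in $\R^{2n}$. With $\varsigma=\Phi\sigma_1$, the identities (\ref{hess}) read
\begin{equation}\label{sig}
H_{\lambda\lambda}=\varsigma\varsigma^T,\qquad H_{\lambda x}=\langle\nabla_xf\rangle+\varsigma\sigma_2^T\Phi^{-1},\qquad\Phi^TH_{xx}\Phi=U+\sigma_2\sigma_2^T .
\end{equation}

The iterated integral in $\hat R_2$ acquires a one-sided Green--Kubo correction, as in homogenisation theory \cite{km}. Cut $[0,t]$ into cells of length $h$, and let $p_h$ be the value of $p$ at the left end of the current cell. Let $\hat R^h$ be $\hat R_2$ with $p_h$ in place of $p$ in the two integrals. Put
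\[
\Delta_h=\int(p-p_h)\cdot dq=\sum_{\text{cells}}\iint_{\tau'<\tau}\dot p(\tau')\cdot\dot q(\tau)\,d\tau'd\tau .
\]
Substituting $\tau-\tau'=\epsilon s$ and using (\ref{cov}), we find $\EQ\Delta_h/\epsilon\to\int\gamma\,d\tau$. The matrices $\Phi$ cancel in this limit.

In the cumulant expansion of the variance of $\Delta_h$, the two cross pairings contribute $O(\epsilon^2h)$, and all other terms contribute $O(\epsilon^3)$. By (\ref{mom}), the term of $\hat R_2-\hat R^h$ containing $U$ is $O(\epsilon\sqrt h)$ in $L^1$. Let $\epsilon\to0$ and then $h\to0$, and use Lemma 1. It follows that $(\zeta,\hat R/\epsilon)$ converges in law to $(\mathsf z(t),\hat{\mathsf R})$, where $\mathsf z=\Phi\mathsf p$ and
\[
\hat{\mathsf R}=\int\mathsf p\cdot d\mathsf q+\int\Big(\frac12\mathsf p^TU\mathsf p+\gamma\Big)d\tau+\frac12\mathsf z^T\Pi\mathsf z\,\big|_{\tau=t}.
\]
The stochastic integral is in the sense of It\^o.

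Put $\upsilon=\sigma_2^T\mathsf p+\varsigma^T\Pi\mathsf z$. It\^o's formula, (\ref{sig}) and (\ref{ric}) give
\begin{equation}\label{girs}
\hat{\mathsf R}=\int\upsilon\cdot d\mathsf b-\frac12\int|\upsilon|^2d\tau+\int\Big(\gamma+\frac12\tr H_{\lambda\lambda}\Pi\Big)d\tau .
\end{equation}
Since $\upsilon$ is Gaussian with bounded variance, Novikov's condition holds on short intervals, and Girsanov's theorem applies. Under the new measure,
\[
d\mathsf z=(H_{\lambda x}+H_{\lambda\lambda}\Pi)\,\mathsf z\,d\tau+\varsigma\,d\tilde{\mathsf b}.
\]
Let $\Psi$ be the fundamental matrix of this drift and $\Sigma(\tau)$ the covariance of $\mathsf z(\tau)$. For a solution of the linearised Hamilton equations, (\ref{ric}) shows that $\Psi^T(\delta\lambda-\Pi\,\delta x)$ is constant. Hence
\begin{equation}\label{J}
J(\tau)=\Psi(\tau)\int_0^\tau\Psi^{-1}H_{\lambda\lambda}\Psi^{-T}d\tau'=\Sigma(\tau)\Psi(\tau)^{-T}.
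\end{equation}
Thus $\det\Sigma(t)=\det J(t)\exp\int\tr(H_{\lambda x}+H_{\lambda\lambda}\Pi)$. Consequently the measure $\E[e^{\hat{\mathsf R}};\mathsf z(t)\in dz]$ has a Gaussian density $\varpi$, and $\varpi(0)$ is the right-hand side of (\ref{pi0}).

\section{Upper bound on the moments of $w$}\label{appC}

\noindent{\bf Lemma 2.} {\em There is $\alpha>0$ such that, for all sufficiently small $\delta$, $\EQ w^{1+\alpha/2}$ stays bounded as $\epsilon\to0$.}

\medskip
It suffices to prove that, for all $v\ge0$,
\begin{equation}\label{tail}
\Q[\hat R>\epsilon v,\ \|X-x\|<\delta]\lesssim e^{-(1+\alpha)v}.
\end{equation}
We first treat $v\le c_1/\epsilon$, for a small $c_1$, by comparing $\hat R$ with $\hat R^h$. Constants which depend on $h$ are marked by a subscript, and $\epsilon$ is small depending on $h$.

{\em The remainder.} We follow the idea of the generalised Fernique theorem \cite{fo}. Borell's inequality \cite{borell} states the following. If a set of sequences has standard Gaussian measure at least $1/2$, then its enlargement by the $\ell^2$-ball of radius $u$ has measure at least $1-e^{-u^2/2}$.

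We apply it to the set on which $\rho\le L\sqrt\epsilon$, $|Y|_\epsilon\le L$, and the restriction of $Y$ to each cell has norm at most $L\sqrt h$. By Appendix \ref{appB} and Gaussian concentration, this set has measure at least $1/2$ for some $L$ independent of $h$. So, with probability at least $1-e^{-u^2/2}$, we have $Y=Y^\circ+Y'$, where $Y^\circ$ is in this set and $|Y'|_\epsilon\lesssim\sqrt\epsilon u$.

Write $\beta(Y)=\beta(Y^\circ)+\beta'$, and let $1\le u\le\epsilon^{-1/2}$. As $\dot\beta$ is quadratic in the field, the Cauchy--Schwarz inequality bounds the total variation of $\beta'$ by $O(\sqrt\epsilon u)$. On each cell it is $O(\sqrt\epsilon u(\sqrt h+\sqrt\epsilon u))$.

In a mixed iterated integral of $\beta(Y^\circ)$ and $\beta'$, fix the times of the factors $d\beta'$. What remains is a product of iterated integrals of $\beta(Y^\circ)$ over subintervals. Therefore
\begin{equation}\label{shift}
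\rho(Y)\lesssim\rho(Y^\circ)+\text{(total variation of $\beta'$)} .
\end{equation}
In particular, for some constant $L'$,
\begin{equation}\label{rhotail}
\Q[\rho>L'\sqrt\epsilon\,u]\le e^{-u^2/2},\qquad1\le u\le\epsilon^{-1/2}.
\end{equation}

Now let $h$ be small and $1\le u\le\sqrt{h/\epsilon}$. Lemma 1 applies and gives $|\hat R-\hat R_2|\lesssim\epsilon u^2\sqrt h$. The difference $\hat R_2-\hat R^h$ is a quadratic form in $\beta$, which we expand.
\begin{itemize}
\item The term containing $\beta(Y^\circ)$ twice is $O_h(\epsilon)$.
\item The mixed terms are $O_h(\epsilon u)$, after an integration by parts.
\item The term containing $\beta'$ twice is bounded by the total variation of $\beta'$ times its largest variation on a cell. This is $O(\epsilon u^2\sqrt h)$.
\end{itemize}
Hence, with probability at least $1-e^{-u^2/2}$,
\begin{equation}\label{rem}
|\hat R-\hat R^h|\le\epsilon\big(L_h+L'\sqrt h\,u^2\big).
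\end{equation}

{\em The main term.} We have $\hat R^h/\epsilon=\mathcal Q(\Xi)$, where $\mathcal Q$ is a quadratic form and the vector $\Xi$ lists the increments of $(p,q)/\sqrt\epsilon$ over the cells. Let $\Sigma_h$ be the limit of the covariance of $\Xi$.

Consider deterministic paths $\dot p=\sigma_1\psi$, $\dot q=\sigma_2\psi$, with $\psi\in L^2$. The computation behind (\ref{girs}), now without It\^o terms, gives
\[
\hat R_2=\tfrac12\|\psi\|_2^2-\tfrac12\|\psi-\upsilon\|_2^2 .
\]
The map $\psi\mapsto\upsilon$ is a Volterra operator, so $\psi\mapsto\psi-\upsilon$ has a bounded inverse. Thus $\hat R_2\le(1-4\alpha)\|\psi\|_2^2/2$ for some $\alpha>0$. On the same paths, $|\hat R_2-\hat R^h|\lesssim\sqrt h\|\psi\|_2^2$.

Each vector $\Sigma_h^{1/2}z$ is the vector of increments of such a path with $\|\psi\|_2\le|z|$. Hence $\mathcal Q(\Sigma_h^{1/2}z)\le(1-3\alpha)|z|^2/2$ for small $h$. By continuity there is a matrix $\Sigma_*>\Sigma_h$ such that
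\begin{equation}\label{gap}
\mathcal Q(\Sigma_*^{1/2}z)\le(1-2\alpha)|z|^2/2 .
\end{equation}

By (\ref{calG}), any linear combination of the increments has the form
\[
\vartheta\cdot\Xi=W^T\Lambda W-\Tr\Lambda+O_h(\sqrt\epsilon|\vartheta|),
\]
with $\|\Lambda\|=O_h(\sqrt\epsilon|\vartheta|)$ and $\|\Lambda\|_{HS}=O_h(|\vartheta|)$. Diagonalising $\Lambda$, we obtain for $|\vartheta|\le c_h/\sqrt\epsilon$
\[
\log\EQ e^{\vartheta\cdot\Xi}=\Tr\Lambda^2+O_h\big(\sqrt\epsilon(|\vartheta|+|\vartheta|^3)\big)\le\tfrac12\vartheta^T\Sigma_*\vartheta+1 .
\]
Apply Chernoff's bound to the projections of $\Sigma_*^{-1/2}\Xi$ on a fine finite net of unit vectors. With (\ref{gap}), this gives
\[
\Q[\mathcal Q(\Xi)>v]\le L_he^{-(1+2\alpha)v},\qquad v\le c_h/\epsilon .
\]

If $\hat R>\epsilon v$, then either $\mathcal Q(\Xi)>v(1+\alpha)/(1+2\alpha)$, or $|\hat R-\hat R^h|>\epsilon v\alpha/(1+2\alpha)$. By (\ref{rem}), the second event has probability $O_h(e^{-c\alpha v/\sqrt h})$ when $\epsilon v$ is small. Fixing $h$ small enough proves (\ref{tail}) for $v\le c_1/\epsilon$, with $c_1$ independent of $\delta$.

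{\em The far tail.} In the tube, $|\hat R|\lesssim\delta(1+|Y|_\epsilon^2)$, because $g(\tau,0)=0$. Let $\delta$ be small compared with $c_1$, and let $v>c_1/\epsilon$. Then $\hat R>\epsilon v$ forces $|Y|_\epsilon^2\ge c\epsilon v/\delta$. By (\ref{conc}), this has probability at most $e^{-cv/\delta}$. This proves (\ref{tail}) for small $\delta$. $\square$

\medskip
Lemma 2 makes $w$ uniformly integrable, and the tube has $\Q$-probability tending to one. So Appendix \ref{appB} shows that $\EQ[w;\zeta\in dz]$ converges weakly to $\varpi(z)dz$.

\section{The derivation of (\ref{pi0})}\label{appD}

To pass from weak to local convergence, we average over an $n$-parameter family of transformations of $W$. This is a form of the superstructure method \cite{dls}. Write
\[
\epsilon^{-1/2}(\Phi(t)p(t))_i=W^T\Lambda_iW-\Tr\Lambda_i+O(\sqrt\epsilon).
\]
By (\ref{calG}), the operators $\Lambda_i$ are symmetric and of trace class, with $\|\Lambda_i\|\lesssim\sqrt\epsilon$ and $\|\Lambda_i\|_{HS}\lesssim1$. The matrix $2\Tr\Lambda_i\Lambda_j$ converges to the covariance $\Sigma_0$ of $\Phi(t)\mathsf p(t)$. It is positive definite because $H_{\lambda\lambda}>0$.

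For $\vartheta$ in the unit ball of $\R^n$, let $W^\vartheta=(1+\vartheta\cdot\Lambda)W$. The corresponding field is
\[
Y^\vartheta=Y+\sqrt\epsilon\sum_i\vartheta_iY_i,\qquad Y_i=\epsilon^{-1/2}\mathcal G\Lambda_iW,
\]
and each $Y_i$ satisfies (\ref{conc}). Diagonalising $\vartheta\cdot\Lambda$ gives, for any non-negative functional $\varphi$,
\begin{equation}\label{cov2}
\EQ\varphi(W)=\EQ[\varphi(W^\vartheta)\ell_\vartheta],\qquad
\ell_\vartheta=\Det(1+\vartheta\cdot\Lambda)\,e^{-W^T(\vartheta\cdot\Lambda)W-|(\vartheta\cdot\Lambda)W|^2/2}.
\end{equation}
It also gives $\log\EQ\ell_\vartheta^2\lesssim\|\vartheta\cdot\Lambda\|_{HS}^2\lesssim1$.

Fix a large $L$ and then a small $\rho_1$. Let $\Omega$ be the event that, for all $i,j$,
\[
|Y|_\epsilon\le L,\qquad|Y_i|_\epsilon\le L,\qquad\rho\le\rho_1,\qquad|2\Lambda_iW\cdot\Lambda_jW-(\Sigma_0)_{ij}|\le\rho_1 .
\]
The norms $|(\Lambda_i\pm\Lambda_j)W|$ are Lipschitz in $W$ with constant $O(\sqrt\epsilon)$. Gaussian concentration, (\ref{conc}) and (\ref{rhotail}) therefore give $\Q[\Omega^c]\lesssim e^{-c/\epsilon}$.

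Work on $\Omega$, and put $\bar\rho=\rho+\sqrt\epsilon$. By (\ref{shift}), $\rho(Y^\vartheta)\lesssim\bar\rho$. So, by Lemma 1, all the perturbed paths lie in the tube.

A prime will denote a derivative in $\vartheta$. The time integrals of the $C^3$ norms of $F'$ and $g'$ are $O(\sqrt\epsilon)$, and that of $F''$ is $O(\epsilon)$. The variational equation is $\dot\xi'=\nabla F(\tau,\xi)\xi'+F'(\tau,\xi)$. Gronwall's lemma, applied to it and to its derivative, shows that $\xi'$ has total variation $O(\sqrt\epsilon)$ and that $\|\xi''\|\lesssim\epsilon$. Using $\|\xi\|\lesssim\bar\rho$ and $g'(\tau,0)=0$, we find
\[
\xi'(t)=p'(t)+\int dA_1\,\xi'+O(\sqrt\epsilon\bar\rho),\qquad\hat R'=\int\xi'\cdot dq+O(\sqrt\epsilon\bar\rho).
\]
Both integrals are $O(\sqrt\epsilon\bar\rho)$, by parts. It follows that
\[
\partial_{\vartheta_j}\zeta_i=2\Lambda_iW^\vartheta\cdot\Lambda_jW+O(\bar\rho)=(\Sigma_0)_{ij}+O(\rho_1),\qquad\zeta''=O(\sqrt\epsilon).
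\]
Thus $\vartheta\mapsto\zeta(W^\vartheta)$ is a diffeomorphism of the ball onto its image. Its inverse $\vartheta(z)$ has bounded derivative.

From (\ref{cov2}) we also have $\partial_{\vartheta_j}\log\ell_\vartheta=\Tr\Lambda_j-W^T\Lambda_jW+O(1)=O(\bar\rho/\sqrt\epsilon)$. Hence $w_\vartheta=w(W^\vartheta)\ell_\vartheta$ satisfies, for some $L'$,
\begin{equation}\label{wth}
w_\vartheta+|w_\vartheta'|\lesssim w\,e^{L'\bar\rho/\sqrt\epsilon}.
\end{equation}

Let $\chi$ be a smooth probability density with compact support in the open unit ball. By (\ref{cov2}),
\[
\EQ[w;\zeta\in B]=\int\chi(\vartheta)\,\EQ[w_\vartheta;\zeta(W^\vartheta)\in B]\,d\vartheta .
\]
We split the expectation according to $\Omega$. Put $P=1+\alpha/2$ and $1/P+1/P'=1$. By H\"older's inequality and (\ref{cov2}),
\[
\EQ[w_\vartheta;\Omega^c]\le(\EQ w^P)^{1/P}\big(\EQ\ell_\vartheta^2\;\Q[\Omega^c]\big)^{1/(2P')}\lesssim e^{-c/\epsilon}.
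\]
On $\Omega$ we change variables from $\vartheta$ to $z$. This part of the measure has the density
\[
\varpi_\epsilon(z)=\EQ\Big[\ind_\Omega\,\frac{\chi(\vartheta)\,w_\vartheta}{|\det\partial_\vartheta\zeta|}\Big|_{\vartheta=\vartheta(z)}\Big],
\]
where the integrand is zero for $z$ outside the image of the ball.

By (\ref{wth}), the Lipschitz constant of $\varpi_\epsilon$ is $O(\EQ[\ind_\Omega we^{L'\bar\rho/\sqrt\epsilon}])$. This is bounded, by H\"older's inequality, Lemma 2 and (\ref{rhotail}). Uniformly Lipschitz densities which converge weakly converge pointwise. So $\varpi_\epsilon(0)\to\varpi(0)$, and Proposition 2 is proved.

\section{Upper and lower bounds on $\log\Prx[\|X-x\|<\delta]$}\label{appE}

We prove Theorem 2. The case $x(0)\ne x_0$ is trivial, so assume $x(0)=x_0$. For a smooth path $y$ near $x$, put
\[
z_y(\tau)=x_0+\int_0^\tau f(\tau'/\epsilon,y(\tau'))\,d\tau' .
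\]
Let $V$ be the time integral of the Lipschitz constant of $f(\tau/\epsilon,\cdot)$ on a fixed large ball. By (\ref{conc}) with $\lambda=0$, $\Prx[V>L]\le e^{-cL/\epsilon}$ for large $L$. On $\{V\le L\}$, equation (\ref{eq}) and Gronwall's lemma give
\begin{equation}\label{gron}
\|z_y-y\|\le(1+L)\|X-y\|,\qquad\|X-y\|\le e^L\|z_y-y\| .
\end{equation}
Each inequality is valid when its right-hand side is less than $1$.

{\em Upper bound.} Fix $\lambda$ as in (\ref{I}), and take a smooth $y$ with $\|y-x\|\le\delta$. For small $\delta$ the curve $(\lambda,y)$ is admissible, since $\lambda$ vanishes at the ends. If $\|X-x\|<\delta$ and $V\le L$, then (\ref{gron}) gives
\[
\int\lambda\cdot dz_y\ge-\int\dot\lambda\cdot x-O(L\delta).
\]
By Chebyshev's inequality and (\ref{Z}),
\[
\limsup_{\epsilon\to0}\epsilon\log\Prx[\|X-x\|<\delta]\le\max\Big\{-cL,\ \int\big(\dot\lambda\cdot x+H(\lambda,y)\big)d\tau+O(L\delta)\Big\}.
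\]
Let $\delta\to0$, then $L\to\infty$, and optimise over $\lambda$.

{\em Lower bound.} Assume $I(x)<\infty$. We claim that for each $\eta>0$ there is an admissible curve $(\lambda,y)$ such that
\begin{equation}\label{claim}
\|y-x\|\le\eta,\qquad\Big\|x_0+\int_0^\cdot H_\lambda(\lambda,y)-x\Big\|\le\eta,\qquad\int_0^t(\lambda\cdot H_\lambda-H)\,d\tau\le I(x)+\eta .
\end{equation}
Granting this, tilt along $(\lambda,y)$. The proof of (\ref{mom}) applies to $\dot z_y-H_\lambda$, so $z_y\to x_0+\int H_\lambda$ uniformly in $\Q$-probability. By (\ref{tilt}) and (\ref{Z}),
\[
\liminf_{\epsilon\to0}\epsilon\log\Prx[\|z_y-y\|\le3\eta]\ge-I(x)-\eta .
\]
Choose $L$ with $cL>I(x)+1$, and then $\eta$ with $(3e^L+1)\eta<\min(\delta,1)$. The lower bound follows from (\ref{gron}) on letting $\eta\to0$.

It remains to prove (\ref{claim}). Testing (\ref{I}) with uniformly small $\lambda$ shows that $x$ has bounded variation. As $dx$ has no atoms, $I(x)$ is then also the supremum of $\int(\lambda\cdot dx-H\,d\tau)$ over all continuous $\lambda$ with $(\lambda,x)$ in $\D$.

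Extend $x$ by constants outside $[0,t]$. Let $y=\varphi_h*x$, where $\varphi_h$ is an even mollifier supported in $[-h,h]$, and put $v=(1+|\dot y|^2)^{1/2}$. Note that $\int v$ is bounded uniformly in $h$. For $\alpha>0$, let $\lambda(\tau)$ maximise
\begin{equation}\label{pen}
\lambda\cdot\dot y-H(\lambda,y)-\tfrac12\alpha v|\lambda|^2
\end{equation}
over the closure of the domain of $H(\cdot,y)$. If $\mu_j(k)$ are the eigenvalues of $a(k)$, then
\[
H(\lambda,y)-\lambda\cdot H_\lambda(0,y)=\int\frac{dk}{4\pi}\sum_j\big(-\log(1-\mu_j)-\mu_j\big)\ge0 .
\]
By Fatou's lemma a maximiser exists. Comparison with $\lambda=0$ gives $|\lambda|\lesssim1/\alpha$, uniformly in $h$.

The maximiser is not on the boundary. At a boundary point, $a(k_0)e=e$ for some $k_0$ and some $e\ne0$. The largest eigenvalue $\mu_1(k)$ is at least $2e^*\tilde Cm\tilde Ce/e^*\tilde Ce$. This quotient is smooth near $k_0$ and equals $1$ there, so $1-\mu_1(k)\lesssim|k-k_0|$. Hence $\frac{d}{d\kappa}H(\kappa\lambda,y)\to+\infty$ as $\kappa\uparrow1$, and moving inwards increases (\ref{pen}).

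By the implicit function theorem, $\lambda$ is therefore smooth in $\tau$, and
\begin{equation}\label{stat}
H_\lambda(\lambda,y)=\dot y-\alpha v\lambda .
\end{equation}

Extend $\lambda$ by zero and fix $\kappa<1$. The points $(\kappa\lambda,y)$ lie in a compact subset of $\D$ which does not depend on $h$. So, for small $h$, we may test $I(x)$ with $\kappa\,\varphi_h*\lambda$. Jensen's inequality, uniform continuity of $H$ near that compact set, and $H(\kappa\lambda,y)\le\kappa H(\lambda,y)$ give
\[
I(x)\ge\kappa\int_0^t\big(\lambda\cdot\dot y-H(\lambda,y)\big)d\tau-o(1),\qquad h\to0 .
\]
Since $\kappa<1$ is arbitrary, the integral is at most $I(x)+\alpha$ for small $h$. By (\ref{stat}),
\[
\int_0^t(\lambda\cdot H_\lambda-H)\,d\tau+\alpha\int_0^tv|\lambda|^2d\tau\le I(x)+\alpha ,
\]
and both terms on the left are non-negative. The Cauchy--Schwarz inequality then gives $\int|H_\lambda-\dot y|=\alpha\int v|\lambda|\lesssim\sqrt\alpha$. This proves the three inequalities in (\ref{claim}), with room to spare, when $\alpha$ and then $h$ are small.

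Finally, multiply $\lambda$ by a smooth cut-off which vanishes at $0$ and $t$. The curve becomes admissible, and the integrals change by an arbitrarily small amount. This proves the claim. The bounds for compact and open sets follow by taking a finite cover by balls and an inscribed ball, respectively.

\begin{thebibliography}{99}
\bibitem{benarous} G. Ben Arous, M\'ethodes de Laplace et de la phase stationnaire sur l'espace de Wiener, Stochastics {\bf 25}, 125 (1988).
\bibitem{gsv} T. Grafke, T. Sch\"afer and E. Vanden-Eijnden, Sharp asymptotic estimates for expectations, probabilities, and mean first passage times in stochastic systems with small noise, arXiv:2103.04837.
\bibitem{freidlin} M. I. Freidlin, The averaging principle and theorems on large deviations, Russian Math. Surveys {\bf 33}, 117 (1978).
\bibitem{veretennikov} A. Yu. Veretennikov, On large deviations in the averaging principle for SDEs with a ``full dependence'', Ann. Probab. {\bf 27}, 284 (1999).
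\bibitem{kifer} Y. Kifer, Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging, arXiv:0710.2405.
\bibitem{bgtv} F. Bouchet, T. Grafke, T. Tangarife and E. Vanden-Eijnden, Large deviations in fast-slow systems, J. Stat. Phys. {\bf 162}, 793 (2016).
\bibitem{btz} F. Bouchet, R. Tribe and O. Zaboronski, Sample-path large deviations for stochastic evolutions driven by the square of a Gaussian process, arXiv:2102.09022.
\bibitem{widom} H. Widom, Szeg\H{o}'s limit theorem: the higher-dimensional matrix case, J. Funct. Anal. {\bf 39}, 182 (1980).
\bibitem{bd} W. Bryc and A. Dembo, Large deviations for quadratic functionals of Gaussian processes, J. Theor. Probab. {\bf 10}, 307 (1997).
\bibitem{bgr} B. Bercu, F. Gamboa and A. Rouault, Large deviations for quadratic forms of stationary Gaussian processes, Stochastic Process. Appl. {\bf 71}, 75 (1997).
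\bibitem{zani} M. Zani, Sample path large deviations for squares of stationary Gaussian processes, Theory Probab. Appl. {\bf 57}, no. 2 (2012).
\bibitem{bgl} B. Bercu, F. Gamboa and M. Lavielle, Sharp large deviations for Gaussian quadratic forms with applications, ESAIM Probab. Stat. {\bf 4}, 1 (2000).
\bibitem{bakhtin1} V. I. Bakhtin, Cram\'er asymptotics in a system with slow and fast Markovian motions, Theory Probab. Appl. {\bf 44}, 1 (2000); see also Stochastics Stochastics Rep. {\bf 75}, 319 (2003).
\bibitem{bakhtin2} V. I. Bakhtin, Cram\'er asymptotics in the averaging method for systems with fast hyperbolic motions, Tr. Mat. Inst. Steklova {\bf 244}, 65 (2004).
\bibitem{dsl} J. De Simoi and C. Liverani, Limit theorems for fast-slow partially hyperbolic systems, Invent. Math. {\bf 213}, 811 (2018).
\bibitem{coppel} W. A. Coppel, {\em Disconjugacy}, Lecture Notes in Math. 220 (Springer, 1971).
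\bibitem{sn} N. A. Sinitsyn and I. Nemenman, The Berry phase and the pump flux in stochastic chemical kinetics, Europhys. Lett. {\bf 77}, 58001 (2007).
\bibitem{kac} M. Kac, Toeplitz matrices, translation kernels and a related problem in probability theory, Duke Math. J. {\bf 21}, 501 (1954).
\bibitem{akhiezer} N. I. Akhiezer, A continual analogue of some theorems on Toeplitz matrices, Ukrain. Mat. Zh. {\bf 16}, 445 (1964).
\bibitem{kms} M. Kac, W. L. Murdock and G. Szeg\H{o}, On the eigenvalues of certain Hermitian forms, J. Rational Mech. Anal. {\bf 2}, 767 (1953).
\bibitem{es} T. Ehrhardt and B. Shao, Asymptotic behavior of variable-coefficient Toeplitz determinants, J. Fourier Anal. Appl. {\bf 7}, 71 (2001).
\bibitem{widom85} H. Widom, {\em Asymptotic Expansions for Pseudodifferential Operators on Bounded Domains}, Lecture Notes in Math. 1152 (Springer, 1985).
\bibitem{ct} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Commun. Math. Phys. {\bf 34}, 251 (1973).
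\bibitem{km} D. Kelly and I. Melbourne, Smooth approximation of stochastic differential equations, Ann. Probab. {\bf 44}, 479 (2016).
\bibitem{fo} P. Friz and H. Oberhauser, A generalized Fernique theorem and applications, Proc. Amer. Math. Soc. {\bf 138}, 3679 (2010).
\bibitem{borell} C. Borell, The Brunn--Minkowski inequality in Gauss space, Invent. Math. {\bf 30}, 207 (1975).
\bibitem{dls} Yu. A. Davydov, M. A. Lifshits and N. V. Smorodina, {\em Local Properties of Distributions of Stochastic Functionals} (American Mathematical Society, 1998).
\end{thebibliography}
\end{document}
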